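\documentclass[12pt]{article}
\usepackage[top=2cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\d{\partial}
\def\M{{\bf M}}
\def\PP{{\bf P}}
\def\X{\mathscr{X}}
\def\Y{\mathscr{Y}}
\def\cH{\mathcal{H}}
\def\K{\mathcal{K}}
\def\W{\mathcal{W}}
\def\PsiR{\Psi_{\mathrm{R}}}
\def\PsiNS{\Psi_{\mathrm{NS}}}
\def\HR{\mathcal{H}_{\mathrm{R}}^{\mathrm{res}}}
\def\Hres{\mathcal{H}^{\mathrm{res}}}
\def\ad{\mathrm{ad}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
\vspace*{3.5cm}
{\Large\bf Supersymmetric Master Action for Open Superstring Field Theory}

\vspace{.25cm}
{\Large\bf and its Holomorphic Twist}

\vskip 2.5cm
{\bf Abstract}
\end{center}

We extend the cyclic $A_\infty$ action of Erler, Okawa and Takezaki to an explicit solution of the classical Batalin-Vilkovisky master equation which includes ghosts for all sixteen spacetime supersymmetries. The solution terminates at second order in these ghosts. For every nonzero value of the ghosts we show that it is equivalent, to all orders in $\alpha'$, to an equivariant holomorphic Chern-Simons theory on $\mathbb{C}^5$. For a pure spinor this identifies the twisted classical open superstring in flat space with the open topological B-model, as conjectured by Costello and Li.
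\end{titlepage}

\tableofcontents

\section{Introduction}

The gauge symmetry of classical superstring field theory is well understood. Following the complete action of Kunitomo and Okawa \cite{KO}, Erler, Okawa and Takezaki \cite{EOT}, and independently Konopka and Sachs \cite{KS}, gave the Neveu-Schwarz (NS) and Ramond (R) sectors of the open superstring a cyclic $A_\infty$ structure. This solves the classical Batalin-Vilkovisky (BV) master equation. The method has since been extended to heterotic and type II strings \cite{KuS}, to open-closed systems \cite{KuOC}, and towards the quantum theory \cite{GKT}.

Less is known about spacetime supersymmetry. Erler \cite{ErS} constructed the supersymmetry transformations of the $A_\infty$ theory and computed their commutator, which is a translation up to a gauge transformation and a term that vanishes on shell. Supersymmetry in the Wess-Zumino-Witten-like (WZW-like) formulation was studied in \cite{KuSusy,ErW}. However, when an algebra closes only in this sense, the commutator is the first of a hierarchy of consistency conditions. The whole hierarchy is expressed by an extended master equation \cite{BHW}. One introduces a constant commuting spinor ghost $\lambda$ and asks for an action satisfying
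\begin{equation}
\{S_\lambda,S_\lambda\}=-\omega(\Psi,v^\mu\d_\mu\Psi),\qquad v^\mu\propto\lambda\Gamma^\mu\lambda,\label{eq:master}
\end{equation}
where the right hand side generates a translation. Solutions are known for super Yang-Mills theory (see \cite{ESW}). We are not aware of one for open superstring field theory.

Such a solution is also what is needed to twist the string, since whenever the translation vanishes $S_\lambda$ is the master action of a new theory. Costello and Li \cite{CL} conjectured that the twisted type IIB superstring is the topological B-model on $\mathbb{C}^5$, whose open string field theory is holomorphic Chern-Simons theory \cite{Witten}. In the open sector this is known in the Yang-Mills limit \cite{Baulieu,CL,ESW}. Recent work concerns the supergravity limit of the closed sector \cite{DC} and twists by worldline superghosts \cite{FGHH}. To go beyond the Yang-Mills limit one must control the massive string states and all $\alpha'$ corrections.

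In this paper we address both problems. First, we solve \eqref{eq:master} in closed form. The solution uses the same fields and the same antibracket as \cite{EOT}, reduces to that action at $\lambda=0$, and is a quadratic polynomial in $\lambda$. Second, we show that for every $\lambda\neq0$ the elimination of auxiliary fields and a field redefinition turn $S_\lambda$ into a cubic action of holomorphic Chern-Simons type. No $\alpha'$ correction survives. This establishes the conjecture of \cite{CL} for classical open strings in flat space, and also determines all twists of the open string field theories on flat D$p$-branes.

Section \ref{sec:bckd} collects the ingredients. Section \ref{sec:action} gives the action and proves \eqref{eq:master}. The main issue there is compatibility with the restriction on the Ramond field. Section \ref{sec:twist} derives holomorphic Chern-Simons theory, using a cohomology computation which is given in the appendix.

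Our analytic assumptions are the customary ones. All expressions are formal power series in the string field. As in \cite{EOT}, we take correlators with contour insertions and with $\Theta(\beta_0)$ to be well defined. The only new insertions in our vertices are zero modes of two local currents. In section \ref{sec:twist} we use the tree-level effective action of the massless fields as a power series in momenta, and make no claim about convergence.

\section{Background}
\label{sec:bckd}

We consider GSO($+$) open strings on $N$ D9-branes in flat space, with no constraint on ghost number. Juxtaposition denotes the star product, $|a|$ is the Grassmann parity of $a$, and commutators are graded. The large Hilbert space at picture $n$ is $\cH_n$, and its BPZ inner product satisfies
\begin{equation}
\la a,b\ra=(-1)^{|a||b|}\la b,a\ra,\qquad \la a,bc\ra=\la ab,c\ra .
\end{equation}
An odd operator $\mathcal{O}$ is BPZ even or odd according to the sign in $\la\mathcal{O}a,b\ra=\pm(-1)^{|a|}\la a,\mathcal{O}b\ra$. We write $\eta=\eta_0$ and $\xi=\xi_0$, and call a state {\it small} if $\eta$ annihilates it.

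Multi-string products are graded by degree, which is Grassmann parity plus one. We specify products $M_n$ by their generating function $M(\Psi)=\sum_nM_n(\Psi,\dots,\Psi)$, and denote their coderivation by $\M$. No information is lost, because $N$ is arbitrary and $\Psi$ has Grassmann valued coefficients. The linearization of $M$ is written $M'a=\sum M_n(\Psi,\dots,a,\dots,\Psi)$.

\subsection{The Cyclic $A_\infty$ Theory}

We need the following results of \cite{KO,EOT}. The operators
\begin{equation}
\X=-\delta(\beta_0)G_0+\delta'(\beta_0)b_0,\qquad \Y=-c_0\delta'(\gamma_0)
\end{equation}
act on small states at picture $-3/2$ and $-1/2$, respectively. They are BPZ even in the small Hilbert space, and obey $\X\Y\X=\X$ and $[Q,\X]=0$. The restricted Ramond space $\HR$ is the image of $\X$. Its elements have the form
\begin{equation}
\varphi-(\gamma_0+c_0G_\perp)\varphi',\qquad G_\perp=G_0+2b_0\gamma_0,\label{eq:res}
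\end{equation}
with $\varphi$ and $\varphi'$ annihilated by $b_0$ and $\beta_0$. The string field $\Psi=\PsiNS+\PsiR$ is Grassmann odd and belongs to $\Hres$, the sum of $\HR$ and the small states at picture $-1$. The symplectic form on $\Hres$ is
\begin{equation}
\omega(a,b)=(-1)^{|a|}\Big(\la\xi a_{\rm NS},b_{\rm NS}\ra+\la\xi\Y a_{\rm R},b_{\rm R}\ra\Big).\label{eq:omega}
\end{equation}

There is a BPZ even operator $\Xi$, called $\tilde\xi$ in \cite{EOT}, with $[\eta,\Xi]=1$ and $\Xi^2=0$. On $\cH_{-3/2}$ it equals $\Theta(\beta_0)\eta\xi$. On small states at this picture we have $\Xi=\Theta(\beta_0)$ and $[Q,\Xi]=\X$.

The NS vertices \cite{EKS} are encoded in a Poincar\'e invariant power series
\begin{equation}
A=G(\PsiNS)=\PsiNS+\dots\ \in\cH_{-1}.
\end{equation}
With $D_\eta=\eta-\ad_A$, it satisfies
\begin{equation}
\eta A=A^2,\qquad G'\eta=D_\eta G',\qquad \la G'a,G'b\ra=\la a,b\ra,\label{eq:G}
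\end{equation}
where $G'$ acts on arbitrary NS states. The first relation gives $D_\eta^2=0$. Moreover $D_\eta$ has no cohomology, since $[D_\eta,\xi]=1+O(A)$ is invertible. It follows that {\it any two $D_\eta$-closed states are orthogonal}.

Choose a path $\PsiNS(t)$ from $0$ to $\PsiNS$, and set $A_t=G'\xi\,\d_t\PsiNS$. The action of \cite{EOT} can then be written
\begin{equation}
S=\frac12\omega(\PsiR,Q\PsiR)-\int_0^1dt\,\big\la A_t,\,QA+(F\PsiR)^2\big\ra,\qquad F=\frac{1}{1-\Xi\,\ad_A}.\label{eq:EOT}
\end{equation}

\subsection{Supersymmetry Currents}

Let $\lambda^\alpha$ be a commuting chiral spinor. The supercharge at picture $-1/2$ \cite{FMS} gives an odd operator
\begin{equation}
s=\oint\frac{dz}{2\pi i}\,\lambda^\alpha S_\alpha e^{-\phi/2}(z),
\end{equation}
which anticommutes with $Q$ and $\eta$. Its square is not a translation. It is the zero mode of $k\,e^{-\phi}\,v\cdot\psi$, where $v^\mu$ is a multiple of $\lambda\Gamma^\mu\lambda$ and $k$ is a nonzero constant. We therefore introduce a second odd operator, of picture $0$ and ghost number $-1$:
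\begin{equation}
r=k\oint\frac{dz}{2\pi i}\,\xi e^{-\phi}\,v\cdot\psi(z).
\end{equation}
A closely related operator appears in the linearized analysis of \cite{KuSusy}. By construction $[\eta,r]=s^2$. Picture changing turns $e^{-\phi}\psi^\mu$ into $\d X^\mu$, so we can normalize $v$ such that $[Q,r]=v^\mu\d_\mu\equiv P$.

The ten-dimensional Fierz identity gives
\begin{equation}
v_\mu\Gamma^\mu\lambda=0,\qquad v^2=0.
\end{equation}
The only singular term in the OPE of the currents of $s$ and $r$ is a simple pole proportional to $v_\mu\Gamma^\mu\lambda$. The only singular term in the OPE of the current of $r$ with itself is proportional to $v^2$. Hence $[s,r]=0$ and $r^2=0$. In terms of
\begin{equation}
q\equiv Q+r,
\end{equation}
the complete algebra is
\begin{equation}
q^2=P,\qquad [q,s]=[\eta,s]=0,\qquad [\eta,q]=s^2.\label{eq:alg}
\end{equation}
These relations are the components at definite picture of a single identity,
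\begin{equation}
(q+s-\eta)^2=P.\label{eq:total}
\end{equation}
Since $s$ and $r$ are zero modes of weight one primaries, they are BPZ odd derivations of the star product, just as $Q$ and $\eta$ are.

For the proofs we also need the standard contracting homotopy of $Q$ in the large Hilbert space. We take its zero mode,
\begin{equation}
R\propto\oint\frac{dz}{2\pi i}\frac1z\,c\,\xi\d\xi\, e^{-2\phi}(z),
\end{equation}
normalized so that $[Q,R]=1$. It is BPZ even, being the zero mode of a weight zero primary. The OPE of $\xi e^{-\phi}$ with $\xi\d\xi e^{-2\phi}$ is regular, because the double zero from the $\xi$ factors cancels the double pole from the exponentials. Therefore
\begin{equation}
[r,R]=0,\qquad [q,R]=1.\label{eq:qR}
\end{equation}

\section{The Action}
\label{sec:action}

Keep $A=G(\PsiNS)$ unchanged, and define
\begin{equation}
B\equiv F(\PsiR+\Xi sA),\qquad E\equiv qA+sB+B^2.\label{eq:BE}
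\end{equation}
Let $\pi=1-\Xi\eta$, which projects $\cH_{-1/2}$ onto its small subspace. Our action and products are
\begin{align}
S_\lambda&=\frac12\omega(\PsiR,\pi q\PsiR)-\int_0^1dt\,\big\la A_t,\,qA+sB+B^2\big\ra,\label{eq:S}\\
M_\lambda(\Psi)&=G'^{-1}E+\pi qB.\label{eq:M}
\end{align}
Since $B$ is at most linear in $\lambda$, both are at most quadratic in $\lambda$. They are translation invariant, and Lorentz covariant when $\lambda$ transforms as a spinor. At $\lambda=0$ we recover \eqref{eq:EOT}.

\bigskip
\noindent{\bf Theorem 1.} {\it For every $\lambda$ the following properties hold.}
\begin{description}
\item{(I)} {\it The products \eqref{eq:M} take values in $\Hres$.}
\item{(II)} {\it They satisfy $\M_\lambda^2=\PP$, where $\PP$ is the coderivation of $P=v^\mu\d_\mu$.}
\item{(III)} {\it They are cyclic with respect to $\omega$, and $\delta S_\lambda=\omega(\delta\Psi,M_\lambda(\Psi))$.}
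\end{description}
{\it Consequently $S_\lambda$ solves \eqref{eq:master}, with $\{S_\lambda,S_\lambda\}\equiv\omega(M_\lambda,M_\lambda)$.}
\bigskip

The last statement follows directly from the others. Property (II) says that $M_\lambda'M_\lambda=P\Psi$, so cyclicity gives
\begin{equation}
\delta\,\omega(M_\lambda,M_\lambda)=2\omega(M_\lambda'\delta\Psi,M_\lambda)=-2\omega(\delta\Psi,P\Psi)=-\delta\,\omega(\Psi,P\Psi).
\end{equation}
Both functionals vanish at $\Psi=0$, and \eqref{eq:master} follows. To prove (I)--(III) we must first understand how $r$ acts on restricted states.

\subsection{Ramond Zero Modes}
\label{subsec:zero}

Define two subspaces of $\cH_{-1/2}$,
\begin{equation}
\K\equiv\Xi\,\cH_{-3/2}=\ker\pi,\qquad \W\equiv\HR\oplus\K.
\end{equation}
Each element of $\K$ is $\Xi\chi$ for a unique small $\chi$. Any two elements of $\K$ are orthogonal, since $\Xi$ is BPZ even and nilpotent. We also have $Q\W\subset\W$, because $Q\Xi\chi=\X\chi-\Xi Q\chi$. We will establish three further properties:
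\begin{description}
\item{\quad 1)} $R\W\subset\K$ and $r\K\subset\K$.
\item{\quad 2)} $q\W\subset\W$.
\item{\quad 3)} $\la Ra,b\ra=\la\xi\Y\pi a,\pi b\ra$ for all $a,b\in\W$.
\end{description}
The idea is that $\cH_{-1/2}$ consists of Laurent polynomials in $\gamma_0$, with $\K$ spanned by the negative powers, while $r$ and $R$ contain $\gamma^{-1}$ and $\gamma^{-2}$. The relation between the large Hilbert space and inverse powers of $\gamma$ is known (see for example \cite{CGN}). Here we derive the precise statements that we need.

Suspend the GSO projection for the moment, and call the eigenvalue of $-\gamma_0\beta_0$ the {\it height}. Small states at picture $-1/2$ are polynomials in $\gamma_0$ and have heights $0,1,2,\dots$. Small states at picture $-3/2$ are polynomials in $\beta_0$ and have heights $-1,-2,\dots$. The operator $\Theta(\beta_0)$ preserves height, because $[\gamma_0,\Theta(\beta_0)]=\delta(\beta_0)$ and $\beta_0\delta(\beta_0)=0$. Thus $\K$ is exactly the part of $\cH_{-1/2}$ at negative height. By \eqref{eq:res}, all states in $\W$ have height at most $1$.

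The operator $\gamma_0$ raises height by one, and it is injective on $\cH_{-1/2}$. At nonnegative height this is clear. At height $-2$ and below it follows by applying $\eta$. At height $-1$ a state is $\Theta(\beta_0)\chi$ with $\gamma_0\chi=0$. Its image is $\delta(\beta_0)\chi$, which is obtained from $\chi$ by replacing the picture $-3/2$ vacuum with the picture $-1/2$ vacuum.

Now put $U_0=1$, $U_1=\xi e^{-\phi}$ and $U_2=\xi\d\xi e^{-2\phi}$. We claim that the modes of $U_j$ lower the height by at least $j$. For $j=1,2$ the OPE of $\gamma=\eta e^\phi$ with $U_j$ is regular, and equals $\pm U_{j-1}$ at coincident points. Hence
\begin{equation}
z^{1/2}\gamma_0U_j(z)=\pm U_{j-1}(z)-\sum_{n>0}\Big(z^{n+1/2}\gamma_{-n}U_j(z)+z^{-n+1/2}U_j(z)\gamma_n\Big).
\end{equation}
Take the block of this equation which maps oscillator level $\ell$ to level $\ell'$. Levels in $\cH_{-1/2}$ are bounded below, so the sum is finite, and it contains only blocks of $U_j$ with smaller $\ell+\ell'$. By induction on $j$ and on $\ell+\ell'$, the right hand side lowers the height by at least $j-1$. The claim follows from the injectivity of $\gamma_0$.

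The modes of $c$ and $\psi^\mu$ preserve height. So $r$ lowers it by at least one and $R$ by at least two, which proves 1). Property 2) follows from the identity
\begin{equation}
r=PR-QrR+rRQ,
\end{equation}
in which every term on the right preserves $\W$.

For 3), note that $\la Ra,b\ra$ vanishes for $b\in\K$ by 1). Since $R$ is BPZ even, it also vanishes for $a\in\K$. We may therefore take $a,b\in\HR$. Write $Ra=\Xi\chi$ with $\chi$ small. Applying $\pi$ to $a=QRa+RQa$ gives $a=\X\chi$, and then
\begin{equation}
\la Ra,b\ra=\la\xi\chi,b\ra=\la\xi\chi,\X\Y b\ra=\la\xi a,\Y b\ra=\la\xi\Y a,b\ra.
\end{equation}
The first step holds because $(\Xi-\xi)\chi$ and $b$ are both small. The remaining steps use $\X\Y b=b$ and the BPZ properties of $\X$ and $\Y$.

\subsection{The Products}

At $\lambda=0$ the field equations and the small Hilbert space constraint combine into a flatness condition for $Q-\eta$ (see \cite{ErS,ErW}). We use the same structure with the differential $q+s-\eta$. The curvature of $A+B$ is
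\begin{equation}
(q+s-\eta)(A+B)+(A+B)^2=qB+E-(D_\eta B-sA)-(\eta A-A^2),\label{eq:curv}
\end{equation}
where the four terms have pictures $-1/2$, $-1$, $-3/2$ and $-2$. The last vanishes by \eqref{eq:G}.

The third term vanishes as well. The definition of $B$ is equivalent to
\begin{equation}
B=\PsiR+\Xi\big(sA+[A,B]\big),\label{eq:Brec}
\end{equation}
so $B\in\W$ and $\pi B=\PsiR$. Put $Z=D_\eta B-sA$. Equation \eqref{eq:Brec} gives $\Xi Z=0$. In addition
\begin{equation}
D_\eta Z=-D_\eta sA=s(A^2)+[A,sA]=0.
\end{equation}
Therefore $Z=\Xi\eta Z=\Xi[A,Z]$, and iteration gives $Z=0$.

Let $\sigma=s+\ad_B$, so that the covariant derivative is $q+\sigma-D_\eta$. By \eqref{eq:total} its square is $P+\ad_{qB+E}$. The components at picture $-3/2$ and $-1$ are
\begin{equation}
[\sigma,D_\eta]=0,\qquad [q,D_\eta]=\sigma^2-\ad_E.\label{eq:ops}
\end{equation}
The Bianchi identity reads $(q+\sigma-D_\eta)(qB+E)=P(A+B)$, or in components
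\begin{align}
D_\eta E&=0,& D_\eta qB&=\sigma E,\label{eq:B1}\\
qE+\sigma qB&=PA,& q^2B&=PB.\label{eq:B2}
\end{align}
The second line holds for arbitrary odd $A$ and $B$, as one can check from \eqref{eq:alg}.

Property (I) now follows. The state $G'^{-1}E$ is small by \eqref{eq:G} and $D_\eta E=0$. The state $\pi qB$ is restricted because $qB\in\W$.

For (II), let $H(\Psi)=A+B$. By linearizing \eqref{eq:Brec}, we find that for $u\in\Hres$
\begin{equation}
H'u=G'u_{\rm NS}+F\big(u_{\rm R}+\Xi\sigma G'u_{\rm NS}\big).
\end{equation}
Applying $\Xi$ to the second equation of \eqref{eq:B1} gives $qB=F(\pi qB+\Xi\sigma E)$. Therefore
\begin{equation}
H'M_\lambda=E+qB.
\end{equation}
Let $\hat{\bf H}$ be the cohomomorphism defined by $H$. Let ${\bf D}$ be the coderivation on the tensor algebra of $\cH_{-1}\oplus\cH_{-1/2}$ defined by the map $A+B\mapsto E+qB$. We have shown that $\hat{\bf H}\M_\lambda={\bf D}\hat{\bf H}$, and \eqref{eq:B2} says that ${\bf D}^2=\PP$. By translation invariance,
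\begin{equation}
\hat{\bf H}\M_\lambda^2=\PP\hat{\bf H}=\hat{\bf H}\PP.\label{eq:intertwine}
\end{equation}
The linear part of $H$ is injective, so $\hat{\bf H}$ is injective. This proves (II).

More explicitly, the Ramond output of the products and the 1-string product are
\begin{align}
\pi qB&=Q\PsiR+\pi r\PsiR+\X\big(sA+[A,B]\big),\label{eq:MR}\\
M_{\lambda,1}\Psi&=(q+s\Xi s+\X s)\PsiNS+(s+\pi q)\PsiR.\label{eq:M1}
\end{align}

\subsection{Proof of Cyclicity}

For a variation $\delta\Psi$ put $A_\delta=G'\xi\,\delta\PsiNS$. This state is even, and $D_\eta A_\delta=\delta A$. Using \eqref{eq:omega}, \eqref{eq:G} and property 3), we can write
\begin{equation}
-\omega(\delta\Psi,M_\lambda)=\la A_\delta,E\ra+\la R\,\delta B,qB\ra.\label{eq:oneform}
\end{equation}
We will show that this one-form on field space is closed. Take two commuting variations $\delta_1,\delta_2$ and abbreviate $A_i=A_{\delta_i}$.

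Consider first the second term. Since $R$ is BPZ even and $q$ is BPZ odd, its exterior derivative is
\begin{equation}
\la R\,\delta_2B,q\,\delta_1B\ra-\la R\,\delta_1B,q\,\delta_2B\ra=\la[q,R]\,\delta_1B,\delta_2B\ra=\la\delta_1B,\delta_2B\ra,\label{eq:dR}
\end{equation}
where we used \eqref{eq:qR}.

The exterior derivative of the first term is $\Delta=\delta_1\la A_2,E\ra-\delta_2\la A_1,E\ra$. By varying $D_\eta A_i=\delta_iA$ we see that $\delta_1A_2-\delta_2A_1-[A_1,A_2]$ is $D_\eta$-closed, and so orthogonal to $E$. Together with $\delta_iE=qD_\eta A_i+\sigma\delta_iB$, this gives
\begin{equation}
\Delta=\la[A_1,A_2],E\ra+\la A_2,[q,D_\eta]A_1\ra+\la A_2,\sigma\delta_1B\ra-\la A_1,\sigma\delta_2B\ra.
\end{equation}
Now substitute \eqref{eq:ops}. The contribution of $\ad_E$ cancels the first term. Since $\sigma$ is BPZ odd, what remains is
\begin{align}
\Delta&=\la\sigma A_1,\sigma A_2\ra+\la\delta_1B,\sigma A_2\ra+\la\sigma A_1,\delta_2B\ra\nonumber\\
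&=\la\rho_1,\rho_2\ra-\la\delta_1B,\delta_2B\ra,\qquad\qquad \rho_i\equiv\delta_iB+\sigma A_i.
\end{align}
The variation of $D_\eta B=sA$ is
\begin{equation}
D_\eta\delta_iB=\sigma D_\eta A_i=-D_\eta\sigma A_i,
\end{equation}
so the $\rho_i$ are $D_\eta$-closed and $\la\rho_1,\rho_2\ra=0$. Hence $\Delta$ cancels \eqref{eq:dR}, and \eqref{eq:oneform} is closed.

Integrating along a straight line, we find that $\omega(\delta\Psi,M_\lambda)$ is the variation of
\begin{equation}
\sum_{n=1}^\infty\frac{1}{n+1}\,\omega\big(\Psi,M_{\lambda,n}(\Psi,\dots,\Psi)\big).
\end{equation}
This means that each vertex equals its own cyclic average, so the products are cyclic. We can also integrate by first turning on $\PsiR$ and then $\PsiNS$. On the second part of this path $\pi\delta B=0$, so the last term of \eqref{eq:oneform} vanishes by 3). The result is \eqref{eq:S}. This proves (III) and completes the proof of Theorem 1.

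\subsection{Relation to the Supersymmetry Algebra}

Write $\M_\lambda=\M+{\bf S}+{\bf T}$, with terms of order zero, one and two in $\lambda$. Then (II) becomes
\begin{equation}
\M^2=0,\qquad[\M,{\bf S}]=0,\qquad{\bf S}^2+[\M,{\bf T}]=\PP,\qquad[{\bf S},{\bf T}]=0,\qquad{\bf T}^2=0.
\end{equation}
The first relation is the result of \cite{EOT}. The next two express invariance of the action and closure of the commutator, which were the subject of \cite{ErS}. The linear part of ${\bf S}$ is the transformation used there, and its Ramond output $\X\eta F\Xi sA$ has the form found in \cite{KuSusy}.

The last two relations complete the hierarchy. In general one would expect them to hold only up to commutators with $\M$, which would require terms of higher order in $\lambda$. For our choice of ${\bf S}$ and ${\bf T}$ they hold exactly. Together with the linear action of the Poincar\'e group, they define an $L_\infty$ action of the super-Poincar\'e algebra by cyclic coderivations on $\Hres$.

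\section{Relation to Holomorphic Chern-Simons Theory}
\label{sec:twist}

We now give $\lambda$ a nonzero complex value. The group $\mathrm{Spin}(10,\mathbb{C})$ has two orbits of nonzero chiral spinors \cite{Igusa}: the pure spinors, for which $v=0$, and all the others. In both cases we will obtain complex coordinates $z^i,\bar z^i$, $i=1,\dots,5$, in which $P=v^i\bar\d_i$. Here $\d_i=\d/\d z^i$ and $\bar\d_i=\d/\d\bar z^i$.

\bigskip
\noindent{\bf Theorem 2.} {\it Let $\lambda\neq0$. To all orders in the derivative expansion, the elimination of auxiliary fields followed by an invertible cyclic field redefinition brings $S_\lambda$ to the form}
\begin{equation}
S_{\rm hCS}=C\int_{\mathbb{C}^5}d^5z\wedge\mathrm{tr}\left(\frac12\mathcal{A}\,(\bar\d+\iota_v)\mathcal{A}+\frac13\mathcal{A}^3\right).\label{eq:hCS}
\end{equation}
{\it Here $\mathcal{A}$ is a sum of $N\times N$ matrix valued $(0,k)$-forms, $0\leq k\leq5$, $\iota_v$ is contraction with $v$, and $C$ is a nonzero constant. For pure $\lambda$ this is holomorphic Chern-Simons theory.}
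\bigskip

The proof does not require us to evaluate any higher vertex. We eliminate fields in two steps, use Theorem 1 to determine the leading terms of what remains, and then show that those terms admit no deformation.

\subsection{Auxiliary Fields}

Integrating out fields at tree level is homotopy transfer \cite{Sen,EMSV,KOS}. We need a version which allows $\M^2=\PP$. Split a set of cyclic products as $M(\Psi)=d\Psi+I(\Psi)$, with $d$ linear. Suppose that $\Pi$ is a projector and $h$ an odd operator, that both are translation invariant and BPZ even with respect to $\omega$, and that
\begin{equation}
[d,h]=1-\Pi,\qquad h^2=h\Pi=\Pi h=0.
\end{equation}
For $\varphi=\Pi\varphi$, solve the first of the equations
\begin{equation}
\Psi=\varphi-hI(\Psi),\qquad M^{\rm eff}(\varphi)=\Pi M(\Psi)\label{eq:transfer}
\end{equation}
by iteration, and let the second define new products. This is what we mean by eliminating auxiliary fields.

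The new products inherit (II) and (III). To see this, note that $h\Psi=0$, and so $hM=(1-\Pi)\Psi+hI=0$. It follows that
\begin{equation}
\omega(\delta\Psi,M)=\omega(\delta\varphi,M^{\rm eff}).
\end{equation}
Thus $M^{\rm eff}$ derives from the action $S(\Psi(\varphi))$ and is cyclic. Next, $(d+I')M=P\Psi$ implies
\begin{equation}
(1+hI')M=M-hdM=\Pi M.
\end{equation}
Since $\Psi'=(1+hI')^{-1}$ on the image of $\Pi$, this says that $\Psi'M^{\rm eff}=M$. The argument of \eqref{eq:intertwine} then gives $(\M^{\rm eff})^2=\PP$.

We first apply this to the massive states. The operator $b_0$ anticommutes with $s$, $r$, $\eta$ and $\Theta(\beta_0)$, and commutes with $\X$. So it preserves $\Hres$, it is BPZ even with respect to $\omega$, and by \eqref{eq:M1} it satisfies $[M_{\lambda,1},b_0]=L_0$. We take $d=M_{\lambda,1}$, let $\Pi$ project onto the massless level, and set
\begin{equation}
h=\frac{b_0}{L_0}(1-\Pi).
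\end{equation}
This propagator has a power series expansion in momentum. The resulting products are Lorentz covariant power series in derivatives, and each of them is polynomial in $\lambda$.

At the massless level there are $56$ states for each momentum:
\begin{equation}
\begin{array}{c|cccc}
\text{ghost number}&0&1&2&3\\ \hline
\text{NS}&\mathbf{1}&\mathbf{10}+\mathbf{1}&\mathbf{10}+\mathbf{1}&\mathbf{1}\\
\text{R}&&\mathbf{16}&\overline{\mathbf{16}}&
\end{array}\label{eq:table}
\end{equation}
The NS states come from acting on $ce^{-\phi}$ with $\beta_{-1/2}$, $\psi^\mu_{-1/2}$ or $\gamma_{-1/2}$, with or without $c_0$. The Ramond states are given by \eqref{eq:res}. In this basis $\omega$ is independent of momentum, since the factor $c_0$ in $\Y$ removes the terms containing $G_\perp$. We call this $56$-dimensional space $V$.

Fix a pure spinor $\lambda_0$, and let $J$ generate the center of the associated $\mathfrak{gl}(5)\subset\mathfrak{so}(10,\mathbb{C})$. A vector has components of charge $\pm1$. The supercharges split into multiplets of dimensions $1$, $10$ and $5$, with charges $5/2$, $1/2$ and $-3/2$, and $\lambda_0$ selects the singlet. Consider
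\begin{equation}
\lambda=\lambda_0+\epsilon,
\end{equation}
with $\epsilon$ in the five-dimensional multiplet. Then $v$ depends linearly and bijectively on $\epsilon$, and $P=v^i\bar\d_i$, where the $\bar\d_i$ are the translations of charge $+1$. These spinors meet both orbits, so by covariance it is enough to treat them. We use the $v^i$ in place of $\epsilon$, and regard them as formal variables for now.

Define the {\it weight}
\begin{equation}
w=\text{ghost number}+\tfrac25J,\qquad w(\bar\d_i)=\tfrac25,\qquad w(\d_i)=-\tfrac25,\qquad w(v^i)=\tfrac85.
\end{equation}
Gradings of this kind are familiar from twisted Yang-Mills theory \cite{ES}. A term of order $j$ in $\lambda$ in an $n$-string product has ghost number $2-n-j$. The charge of each $\lambda_0$ compensates for the loss of one unit of ghost number. The same is true of each $\epsilon$ once the weight of $v^i$ is included. So every $n$-string product is homogeneous of weight $2-n$. By \eqref{eq:table}, all states of $V$ satisfy
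\begin{equation}
0\leq w\leq3.\label{eq:range}
\end{equation}

For the second elimination, let $d$ be the 1-string product on $V$ at zero momentum and $v=0$. It is cyclic and nilpotent. Choose a complement $\Lambda$ of $\mathrm{im}\,d$ in $\ker d$, and an isotropic complement of $\mathrm{im}\,d$ in $\Lambda^\perp$, both compatible with weight and parity. Let $\Pi$ be the orthogonal projector onto $\Lambda$. Let $h$ invert $d$ from $\mathrm{im}\,d$ to the isotropic complement, and vanish on the other two summands. Every linear term of $I$ contains a derivative or a factor of $v$, so \eqref{eq:transfer} can be solved as a formal series.

We are left with cyclic products on $\Lambda$-valued fields, which we again denote by $\M$. They have weight $2-n$ and satisfy $\M^2=\PP$.

\subsection{The Leading Products}

Define the {\it order} of a term in a product to be the number of inputs, plus the number of derivatives, plus the power of $v$. There is no term of order one in $\M$, because $d$ vanishes on $\Lambda$. Let $\M^0$ be the part of order two. It satisfies $(\M^0)^2=\PP$ by itself. It consists of a 2-string product without derivatives and a linear operator
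\begin{equation}
M^0_1=\theta^i\bar\d_i+\tilde\theta^i\d_i+v^i\iota_i,
\end{equation}
where $\theta^i,\tilde\theta^i,\iota_i$ are odd matrices on $\Lambda$ of weights $3/5$, $7/5$ and $-3/5$. The equation $(M_1^0)^2=v^i\bar\d_i$ implies
\begin{equation}
[\theta^i,\theta^j]=[\iota_i,\iota_j]=0,\qquad[\theta^i,\iota_j]=\delta^i_j.
\end{equation}
Hence $\Lambda$ is a direct sum of Fock spaces of five fermionic oscillators, each of dimension $32$. Since $\dim V=56$, there is at most one.

There is also at least one. Let $e\propto c\,\d\xi\,e^{-2\phi}$ be the state of ghost number zero in \eqref{eq:table}, which has weight zero. At zero momentum $Qe=0$. The other terms of $d$ do not raise ghost number, so they could only map $e$ to a multiple of itself, and this is excluded by weight. Thus $de=0$. By \eqref{eq:range} there are no exact states of weight zero, so $e\in\Lambda$. The same bound gives $\iota_ie=0$, so $e$ is the Fock vacuum.

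We can therefore identify $\Lambda$ with the constant $(0,k)$-forms, with $e=1$ and $\theta^i=d\bar z^i$. All weights in $\Lambda$ are multiples of $3/5$, which forces $\tilde\theta^i=0$. We conclude that
\begin{equation}
M_1^0=\bar\d+\iota_v.
\end{equation}

Write the 2-string product as $M_2^0(a,b)=(-1)^{|a|+1}a\circ b$. The operator $\bar\d$ is a derivation of this product for arbitrary momenta of the two inputs. Comparing the coefficients of these momenta gives
\begin{equation}
\theta^i(a\circ b)=(\theta^ia)\circ b=(-1)^{|a|}a\circ(\theta^ib).
\end{equation}
By weight, $e\circ e=\kappa e$ for some number $\kappa$, and hence $a\circ b=\kappa\,a\wedge b$. In the same way, cyclicity of $\bar\d$ allows each $\theta^i$ to be moved across the symplectic form. Since $\omega$ pairs weight $w$ with weight $3-w$, it is proportional to the top component of $a\wedge b$, up to the usual sign from the degree shift.

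It remains to see that $\kappa\neq0$. There are no massless states of negative ghost number, so only the $\lambda$-independent NS product contributes to $e\circ e$. Up to an overall sign, that product is \cite{EKS}
\begin{equation}
\tfrac13\big(X(e\,e)+(Xe)\,e+e\,(Xe)\big),\qquad X=[Q,\xi].
\end{equation}
The three terms agree in BRST cohomology, where the position of $X$ does not matter. But $e$ is the inverse picture changing operator, so with suitable normalization $Xe$ is the $SL(2,\mathbb{R})$ vacuum, which is the unit of the star product in cohomology. The sum is therefore $e$ plus a BRST exact state. At ghost number zero an exact state has no massless component, so $\kappa\neq0$.

After rescaling the field, $\M^0$ is precisely the set of products of the action \eqref{eq:hCS}.

\subsection{Field Redefinition}

All stringy corrections are contained in $\M-\M^0$, which has order three and higher. To remove them, consider cyclic products on $\Lambda$-valued fields with $m\geq0$ inputs, whose coefficients are polynomials in derivatives and in $v$. Their coderivations commute with $\PP$. So
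\begin{equation}
\mathfrak{d}\equiv[\M^0,\,\cdot\,]
\end{equation}
squares to zero on them. Assign to each product the number $\tau=w+m$. All terms of $\M$ have $\tau=2$, and $\mathfrak{d}$ raises both $\tau$ and the order by one. In appendix \ref{app:coh} we prove that
\begin{equation}
\text{\it the cohomology of $\mathfrak{d}$ at $\tau=2$ vanishes in every order $\nu\geq3$.}\label{eq:vanish}
\end{equation}

Suppose that $\M=\M^0+{\bf N}+\dots$, where ${\bf N}$ has order $\nu\geq3$ and the omitted terms have higher order. The equation $\M^2=\PP$ gives $\mathfrak{d}{\bf N}=0$. By \eqref{eq:vanish}, ${\bf N}=\mathfrak{d}{\bf K}$ for a degree even cyclic coderivation ${\bf K}$ of order $\nu-1$ with $\tau=1$. This coderivation has no term without inputs, since such a term would need $3j+8l=5$ with $j$ and $l$ nonnegative integers. So $e^{\bf K}$ is an invertible cyclic cohomomorphism. It commutes with $\PP$, and
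\begin{equation}
e^{\bf K}\,\M\,e^{-\bf K}=\M^0+(\text{terms of order greater than }\nu).
\end{equation}
We repeat this step. Only finitely many steps affect any given order, so their composition defines a field redefinition which takes $\M$ to $\M^0$.

Finally, every map that we have constructed is homogeneous in weight. By \eqref{eq:range}, a term with a given number of fields and derivatives can contain only boundedly many powers of $v$. This applies to the inverse field redefinition as well. We may therefore give $v$ any finite value. This proves Theorem 2.

There is an earlier indication of this result in the pure spinor description of Yang-Mills theory. There the cocycle of the first order Born-Infeld deformation becomes exact once singularities at $\lambda=0$ are allowed \cite{CLWY}.

\subsection{Lower Dimensional Branes}

By T-duality, the classical open string field theory on $N$ coincident flat D$p$-branes is obtained from the D9-brane theory by setting the transverse momenta to zero. All of our constructions are translation invariant, so both theorems survive this restriction.

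The translation $P$ now vanishes whenever $v$ is normal to the brane. The corresponding spinors are exactly the square-zero supercharges of the $(p+1)$-dimensional theory, and they need not be pure. For each of them $S_\lambda$ solves the ordinary master equation. If $\lambda\neq0$, the twisted string field theory is the dimensional reduction of \eqref{eq:hCS}. Thus no twist on these branes, whether holomorphic or topological, receives $\alpha'$ corrections at tree level.

\section{Conclusions}

We have extended the cyclic $A_\infty$ action of the open superstring to a master action which encodes gauge symmetry and spacetime supersymmetry together. Two facts made a closed form possible. The Fierz identity ensures that $Q+r+s-\eta$ squares exactly to a translation, and the structure of the Ramond zero modes ensures that $Q+r$ preserves the space $\W$. The extended master equation then proved strong enough to determine the twisted theory to all orders in $\alpha'$.

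Our results are classical, and Theorem 2 is a statement about the derivative expansion around the perturbative vacuum. At one loop, holomorphic Chern-Simons theory on $\mathbb{C}^5$ has an anomaly whose cancellation involves closed strings \cite{CL2}. The natural next step is therefore to include the supersymmetry ghost in the open-closed theory of \cite{KuOC}. This requires vertices with arbitrarily many Ramond states, to which the simple formula \eqref{eq:BE} does not directly apply.

\begin{appendix}

\section{Cyclic Cohomology of the Dolbeault Algebra}
\label{app:coh}

Here we prove \eqref{eq:vanish}. The use of cyclic cohomology to control deformations of holomorphic Chern-Simons theory follows \cite{CL2}, and the tools are the Hochschild-Kostant-Rosenberg argument and the Connes exact sequence \cite{Loday}. The space of products of any fixed order is finite dimensional, so the spectral sequences below converge. We first set $v=0$ and drop cyclicity, and then restore each in turn.

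\medskip
\noindent{\bf Products without cyclicity.} Let $\mathcal{C}$ be the complex of all translation invariant products at $v=0$. Let $\mathcal{U}$ be the free graded commutative algebra generated by $\d_i$, $\bar\d_i$ and $\iota_i$. An $m$-string product is uniquely a sum of terms
\begin{equation}
f\wedge D_1a_1\wedge\dots\wedge D_ma_m,\qquad f\in\Lambda,\quad D_k\in\mathcal{U},
\end{equation}
so $\mathcal{C}=\bigoplus_m\Lambda\otimes\mathcal{U}^{\otimes m}$. By the Leibniz rule, the commutator with the wedge product is the cobar differential of the symmetric coalgebra $\mathcal{U}$. The cohomology of this cobar complex is the graded exterior algebra on the generators of $\mathcal{U}$, each regarded as a 1-string product.

The commutator with $\bar\d$ acts on this cohomology as the derivation which sends $\iota_i$ to $\bar\d_i$ and annihilates $\d_i$, $\bar\d_i$ and $\theta^i$. This is a Koszul differential, so the generators $\iota_i$ and $\bar\d_i$ cancel. Therefore $H(\mathcal{C})$ is, as a graded vector space, a subquotient of the exterior algebra generated by
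\begin{equation}
\theta^i\quad(m=0,\ w=\tfrac35),\qquad\qquad \d_i\quad(m=1,\ w=-\tfrac25).
\end{equation}
All ten generators have $\tau=3/5$. A class with $j$ generators has $\tau=3j/5$, and the only class with $j=0$ is the constant, which has order zero.

\medskip
\noindent{\bf Cyclic products.} Use $\omega$ to identify an $m$-string product with an $(m+1)$-point vertex, whose coefficients are polynomials in momenta subject to momentum conservation. Let $t$ be the signed cyclic rotation of the legs, and put $\mathcal{N}=1+t+\dots+t^m$. The cyclic products form the subcomplex $\mathcal{C}_{\rm cyc}=\ker(1-t)$. Let $\mathcal{C}'$ be the same space as $\mathcal{C}$, but with the term which multiplies the last leg and the first omitted from the differential. There is the standard exact sequence of complexes
\begin{equation}
0\longrightarrow\mathcal{C}_{\rm cyc}\longrightarrow\mathcal{C}\xrightarrow{\ 1-t\ }\mathcal{C}'\xrightarrow{\ \mathcal{N}\ }\mathcal{C}_{\rm cyc}\longrightarrow0.
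\end{equation}
The complex $\mathcal{C}'$ is contractible. A contracting homotopy is given by inserting the form $1$ at zero momentum in the first leg. We obtain exact sequences
\begin{equation}
H^{\nu-2,\,\tau-2}(\mathcal{C}_{\rm cyc})\longrightarrow H^{\nu,\tau}(\mathcal{C}_{\rm cyc})\longrightarrow H^{\nu,\tau}(\mathcal{C}),
\end{equation}
where $\nu$ is the order. Since the order is nonnegative, iteration gives
\begin{equation}
\dim H^{\nu,\tau}(\mathcal{C}_{\rm cyc})\leq\sum_{k\geq0}\dim H^{\nu-2k,\,\tau-2k}(\mathcal{C}).
\end{equation}

\medskip
\noindent{\bf Dependence on $v$.} Filter the full complex by the power of $v$. The cohomology of $\mathfrak{d}$ is then a subquotient of $H(\mathcal{C}_{\rm cyc})\otimes\mathbb{C}[v^i]$, and each factor of $v$ has $\tau=8/5$. A class at $\tau=2$ therefore requires nonnegative integers $j,k,l$ such that
\begin{equation}
\tfrac35\,j+2k+\tfrac85\,l=2.
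\end{equation}
The only solution is $j=l=0$, $k=1$. The corresponding class has order two, and describes a change of the constant $C$ in \eqref{eq:hCS}. There is no class of higher order, which proves \eqref{eq:vanish}.

\end{appendix}

\begin{thebibliography}{99}

\bibitem{KO} H.~Kunitomo and Y.~Okawa, ``Complete action for open superstring field theory,'' arXiv:1508.00366.

\bibitem{EOT} T.~Erler, Y.~Okawa and T.~Takezaki, ``Complete action for open superstring field theory with cyclic $A_\infty$ structure,'' arXiv:1602.02582.

\bibitem{KS} S.~Konopka and I.~Sachs, ``Open superstring field theory on the restricted Hilbert space,'' arXiv:1602.02583.

\bibitem{KuS} H.~Kunitomo and T.~Sugimoto, ``Heterotic string field theory with cyclic $L_\infty$ structure,'' arXiv:1902.02991; ``Type II superstring field theory with cyclic $L_\infty$ structure,'' arXiv:1911.04103.

\bibitem{KuOC} H.~Kunitomo, ``Open-closed homotopy algebra in superstring field theory,'' arXiv:2204.01249.

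\bibitem{GKT} Y.~Gen, H.~Kunitomo and J.~Totsuka, ``Quantum action for heterotic string field theory with quantum $L_\infty$ structure,'' arXiv:2611.07635.

\bibitem{ErS} T.~Erler, ``Supersymmetry in open superstring field theory,'' arXiv:1610.03251.

\bibitem{KuSusy} H.~Kunitomo, ``Space-time supersymmetry in WZW-like open superstring field theory,'' arXiv:1612.08508.

\bibitem{ErW} T.~Erler, ``Superstring field theory and the Wess-Zumino-Witten action,'' arXiv:1706.02629.

\bibitem{BHW} F.~Brandt, M.~Henneaux and A.~Wilch, ``Extended antifield formalism,'' hep-th/9705056.

\bibitem{ESW} C.~Elliott, P.~Safronov and B.~R.~Williams, ``A taxonomy of twists of supersymmetric Yang-Mills theory,'' arXiv:2002.10517.

\bibitem{CL} K.~Costello and S.~Li, ``Twisted supergravity and its quantization,'' arXiv:1606.00365.

\bibitem{Witten} E.~Witten, ``Chern-Simons gauge theory as a string theory,'' hep-th/9207094.

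\bibitem{Baulieu} L.~Baulieu, ``$SU(5)$-invariant decomposition of ten-dimensional Yang-Mills supersymmetry,'' arXiv:1009.3893.

\bibitem{DC} ``Supergravity and its twists from the double copy,'' arXiv:2612.41012.

\bibitem{FGHH} E.~Fink, J.~Gou, N.~Holbach and O.~Hulik, ``Twisting spinning particles with superghost backgrounds,'' arXiv:2611.26554.

\bibitem{EKS} T.~Erler, S.~Konopka and I.~Sachs, ``Resolving Witten's superstring field theory,'' arXiv:1312.2948.

\bibitem{FMS} D.~Friedan, E.~Martinec and S.~Shenker, ``Conformal invariance, supersymmetry and string theory,'' Nucl.\ Phys.\ B {\bf 271} (1986) 93.

\bibitem{CGN} R.~Catenacci, P.~A.~Grassi and S.~Noja, ``Superstring field theory, superforms and supergeometry,'' arXiv:1807.09563.

\bibitem{Igusa} J.-I.~Igusa, ``A classification of spinors up to dimension twelve,'' Amer.\ J.\ Math.\ {\bf 92} (1970) 997.

\bibitem{Sen} A.~Sen, ``Wilsonian effective action of superstring theory,'' arXiv:1609.00459.

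\bibitem{EMSV} H.~Erbin, C.~Maccaferri, M.~Schnabl and J.~Vo\v{s}mera, ``Classical algebraic structures in string theory effective actions,'' arXiv:2006.16270.

\bibitem{KOS} D.~Koyama, Y.~Okawa and N.~Suzuki, ``Gauge-invariant operators of open bosonic string field theory in the low-energy limit,'' arXiv:2006.16710.

\bibitem{ES} R.~Eager and I.~Saberi, ``Holomorphic field theories and Calabi-Yau algebras,'' arXiv:1805.02084.

\bibitem{CLWY} C.-M.~Chang, Y.-H.~Lin, Y.~Wang and X.~Yin, ``Deformations with maximal supersymmetries part 1: on-shell formulation,'' arXiv:1403.0545.

\bibitem{CL2} K.~Costello and S.~Li, ``Quantization of open-closed BCOV theory, I,'' arXiv:1505.06703.

\bibitem{Loday} J.-L.~Loday, {\it Cyclic Homology}, Springer (1992).

\end{thebibliography}

\end{document}
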